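\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{Stabilizing Heegaard splittings without the graphic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hass, Thompson and Thurston found, for every $g\ge 2$, two genus $g$ Heegaard splittings of a 3-manifold whose smallest common stabilization has genus $2g$. We give a short proof of their theorem. The harmonic maps of the original proof, and the Rubinstein--Scharlemann graphic of Johnson's, are replaced by a dimension count and the connectedness of an interval.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Two Heegaard splittings are often compared by sweeping out the manifold with each of them and recording the tangencies in the Rubinstein--Scharlemann graphic \cite{RS}. The graphic gives good estimates, but it needs the two sweepouts to be generic, and to follow it through an isotopy one must analyze the moments when they are not. In this paper we use a much weaker general position condition, which can be imposed on all the surfaces of an isotopy at once.

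We work smoothly, in closed orientable 3-manifolds. A {\em genus $g$ Heegaard splitting} of $M$ is an ordered pair $E=(H^-,H^+)$ of genus $g$ handlebodies that cover $M$ and meet exactly in their common boundary. Its {\em reverse} is $-E=(H^+,H^-)$. As in \cite{HTT}, two splittings are {\em equivalent} if they are ambient isotopic as ordered pairs.

To {\em stabilize} a splitting is to add an unknotted handle to its surface inside a small ball. Up to equivalence this operation does not depend on any choices, and it commutes with reversal. Reidemeister \cite{Reidemeister} and Singer \cite{Singer} showed that any two splittings of $M$ have a common stabilization. It was long conjectured that stabilizing the larger one once is enough. Hass, Thompson and Thurston \cite{HTT} disproved this with the following theorem, of which we give a new proof.

\begin{theorem} \label{mainthm}
For every $g\ge2$, some closed orientable 3-manifold $M_g$ has two genus $g$ Heegaard splittings that become equivalent after $g$ stabilizations, and not after fewer.
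\end{theorem}

The proof in \cite{HTT} deforms sweepouts to harmonic maps in the negatively curved manifolds of Namazi and Souto \cite{NS}. Bachman \cite{Bachman} obtained a slightly weaker bound by other methods. The closest work to ours is the combinatorial proof of Johnson \cite{J1}, developed further in \cite{J2} and by Takao \cite{Takao}. Johnson constructs the graphic using stable maps \cite{KS} and labels its regions. He bounds Hempel distance by following curves through the saddles of a Morse function, and then examines the exceptional graphics that occur during an isotopy.

We take from Johnson the use of high distance splittings and the notion of a level lying ``mostly above'' or ``mostly below'' a surface, which we call the sign of the level. Lemma~\ref{alternate} is his, with a direct proof by degree (compare \cite{Takao}). Lemma~\ref{signed} is a coarse relative of the distance bounds in \cite{Hartshorn}, \cite{BS}, \cite{ST}, \cite{J1}. Lemma~\ref{miss} extends Johnson's observation that two saddles cannot fill a surface of genus at least two, and Lemma~\ref{perturb} is the usual argument for jet transversality.

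The simplification comes from Lemma~\ref{signed}, which needs no Morse function. Its main hypothesis is only that every level contains an essential curve missing the surface, and its proof is a pigeonhole argument. One perturbation achieves this hypothesis throughout an isotopy, so there are no exceptional moments to examine. We use no graphic, stable maps, Cerf theory, amalgamation or incompressible surfaces. Beyond Sard's theorem and basic topology of surfaces and handlebodies, we quote only the existence of high distance splittings, as Johnson does. The cost is in a constant that does not affect Theorem~\ref{mainthm}: we assume distance greater than $24g$, where Johnson needs only $4g$.

Section~\ref{outline} sketches the proof and Section~\ref{construction} describes $M_g$. Two genus inequalities are proved in Section~\ref{inequalities}, and the general position statement in Section~\ref{tame}. These are applied to sweepouts in Section~\ref{sweepouts}, and Theorem~\ref{mainthm} is deduced in Section~\ref{mainproof}.

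\section{Outline of the proof} \label{outline}

The two splittings are a high distance splitting $E$ and its reverse. Away from the spines of $E$, the manifold is a product $\Sigma\times(-1,1)$, filled by genus $g$ levels. We regard a second surface, of genus less than $2g$, as the zero set of a function $u$. A level receives a sign if $u$ has that sign on all of the level except a disk.

The genus bound prevents three levels from having alternating signs. The distance of $E$ forces at least one level to have a sign. So as the second surface sweeps across the manifold, the positive levels cannot disappear before negative ones appear. While both kinds are present, one kind lies below the other. This order cannot change during an isotopy of the sweepout, but it is opposite for stabilizations of $E$ and of $-E$.

\medskip
\noindent
{\bf Remark.} For any genus $g$ splitting $E=(H^-,H^+)$, the splittings $E$ and $-E$ are equivalent after $g$ stabilizations. We include a proof of this known fact. Write $M=U^-\cup(\Sigma\times I)\cup U^+$, where $U^\pm$ is $H^\pm$ less a collar, and choose a disk $D\subset\Sigma$. Then
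$$
Y=U^-\cup (D\times I)\cup U^+ \quad\mbox{and}\quad X=(\Sigma\setminus \operatorname{int} D)\times I
$$
are handlebodies of genus $2g$. Take disjoint disks $m_1,\dots,m_g$ that miss $D\times I$ and cut $U^+$ into a ball. Take disjoint proper arcs $\ell_1,\dots,\ell_g$ in $\Sigma\setminus\operatorname{int}D$ with $|\ell_i\cap\partial m_j|=\delta_{ij}$. The disks $m_i\subset Y$ and $\ell_i\times I\subset X$ form $g$ disjoint canceling pairs, and cutting $Y$ along the $m_i$ leaves a handlebody isotopic to $H^-$. So $(Y,X)$ is a $g$-fold stabilization of $E$. Exchanging the roles of $U^-$ and $U^+$ shows that the same ordered pair is a $g$-fold stabilization of $-E$.

\section{Construction of $M_g$} \label{construction}

Let $\Sigma$ be a closed orientable surface of genus $g\ge2$. Curves are simple and closed, and a curve is {\em essential} in a surface if it bounds no disk there. The distance $d(c,c')$ between essential curves in $\Sigma$ is the least $n$ for which there are essential curves $c=c_0,\dots,c_n=c'$, up to isotopy, with consecutive ones disjoint. Given a splitting $(H^-,H^+)$ with surface $\Sigma$, let $\DD^\pm$ be the set of essential curves that bound disks in $H^\pm$. The {\em distance} of the splitting is $d(\DD^-,\DD^+)$.

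\begin{theorem}[{Hempel \cite[Theorem 2.7]{Hempel}}]
For each $g\ge2$ there are genus $g$ Heegaard splittings of closed orientable 3-manifolds with arbitrarily large distance.
\end{theorem}

Fix a manifold $M=M_g$ with a genus $g$ splitting $E=(H^-,H^+)$ such that
\begin{equation} \label{distance}
d(\DD^-,\DD^+)>24g .
\end{equation}

Each handlebody of a splitting is a regular neighborhood of a {\em spine}, which we take to be a wedge of smooth loops. Shrinking the two neighborhoods onto their spines defines a smooth {\em sweepout function} $M\to[-1,1]$. It equals $-1$ exactly on the first spine, $1$ exactly on the second, and $0$ exactly on the Heegaard surface. Over $(-1,1)$ it is the projection of a product.

Fix such a function for $E$, with spines $K^\pm$, so that
$$
M\setminus (K^-\cup K^+)=\Sigma\times(-1,1).
$$
We call the surfaces $\Sigma_t=\Sigma\times\{t\}$ {\em levels}, order them by $t$, and identify each with $\Sigma$. The essential curves of any level that bound disks below or above it form the sets $\DD^-$ and $\DD^+$.

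Mark three points on each spine, away from the vertex. The levels near a spine bound thin tubes around its edges. So each neighborhood of a marked point of $K^\pm$ contains a curve of $\DD^\pm$ on every level sufficiently near $K^\pm$.

\section{Genus inequalities} \label{inequalities}

\noindent
{\bf Definition.} Let $u:M\to\RR$ be smooth. A level $\Sigma_t$ is {\em positive} for $u$ if there is a closed disk $D\subset\Sigma_t$ with $u>0$ on $\Sigma_t\setminus\operatorname{int}D$. {\em Negative} levels are defined in the same way with $u<0$.

\medskip
By compactness, a sign persists under small changes of $t$ and uniformly small changes of $u$. In this section $0$ is a regular value of $u$, and $S=u^{-1}(0)$ is a connected surface of genus $h$. By Sard's theorem, almost every level is transverse to $S$.

\begin{lemma} \label{alternate}
If $t_1<t_2<t_3$ and the levels $\Sigma_{t_1},\Sigma_{t_2},\Sigma_{t_3}$ have alternating signs, then $h\ge 2g$.
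\end{lemma}

\begin{proof}
We may assume that the three levels are transverse to $S$. Let $D_1,D_2$ be the disks given by the signs of the first two, and let $F=S\cap(\Sigma\times[t_1,t_2])$. Cap off $F$ with disks to get a closed surface $\hat F$. The projection $F\to\Sigma$ extends to $\hat F$, with each cap mapped into $D_1$ or $D_2$.

Two disks cannot cover $\Sigma$, since the cup product on $H^1(\Sigma)$ is nonzero. So the projection has a regular value $x\notin D_1\cup D_2$. The function $u$ has opposite signs at the ends of the arc $\{x\}\times[t_1,t_2]$, so $x$ has an odd number of preimages. Some component of $\hat F$ therefore maps to $\Sigma$ with odd degree. Such a map is injective on $H^1(\Sigma;\ZZ_2)$, so this component has genus at least $g$. The same holds between $t_2$ and $t_3$. Thus $S$ contains two subsurfaces with disjoint interiors, each of genus at least $g$.
\end{proof}

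\noindent
{\bf Definition.} A function $u$ is {\em tame} if every level contains an essential curve on which $u$ has no zero, and each spine $K^\pm$ has a marked point at which $u\ne0$.

\begin{lemma} \label{signed}
If $u$ is tame and no level has a sign, then $h\ge 2g$.
\end{lemma}

\begin{proof}
Each transverse level meets $S$ in some curve that is essential in the level. Otherwise all the curves of intersection would lie inside one disk, and $u$ would have constant sign outside it.

We first find $6g$ such curves that are far apart. By tameness there are transverse levels $\Sigma_a$ and $\Sigma_b$, with $a<b$, containing curves of $\DD^-$ and $\DD^+$ respectively that miss $S$. Also, for each $t\in[a,b]$ some essential curve of $\Sigma$ misses $S$ on $\Sigma_t$, and hence on all nearby levels. By compactness we can choose transverse levels $a=t_0<\dots<t_n=b$ so that, for each $i$, a single essential curve misses $S$ on both $\Sigma_{t_i}$ and $\Sigma_{t_{i+1}}$. Let $c_i$ be a component of $S\cap\Sigma_{t_i}$ that is essential in $\Sigma$. Then
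$$
d(\DD^-,c_0)\le1,\qquad d(c_i,c_{i+1})\le2,\qquad d(c_n,\DD^+)\le1 .
$$
By (\ref{distance}), the number $d(\DD^-,c_i)$ goes from at most $1$ to at least $24g$, in steps of at most $2$. So for each $j=1,\dots,6g$ there is a curve $\gamma_j$ among the $c_i$ whose distance from $\DD^-$ is $4j-2$ or $4j-1$. Using (\ref{distance}) again,
\begin{equation} \label{apart}
d(\gamma_j,\DD^\pm)\ge2 \qquad\mbox{and}\qquad d(\gamma_j,\gamma_k)\ge3 \quad\mbox{for } j\ne k .
\end{equation}

Let $L$ be the union of the $6g$ levels containing the $\gamma_j$. Surger $S$ along innermost disks in $L$ until every curve of intersection is essential in $L$. The result is a closed orientable surface $S'$ containing all the $\gamma_j$, and the genera of its components sum to at most $h$.

Every curve of $S'\cap L$ is essential in $S'$. If not, an innermost one bounds a disk in $S'$ whose interior misses $L$, and so belongs to $\DD^-$ or $\DD^+$. But it is within distance $1$ of the curve $\gamma_j$ on its level, contrary to (\ref{apart}).

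No two of the $\gamma_j$ cobound an annulus in $S'$. Such an annulus would be cut by $L$ into smaller annuli, one of which joins two different levels of $L$ and lies in the product between them. The two boundary curves of this smaller annulus would be homotopic, hence isotopic, in $\Sigma$. The curves $\gamma_j$ and $\gamma_k$ on those two levels would then be within distance $2$, contrary to (\ref{apart}).

So $S'$ contains $6g$ disjoint essential curves, no two parallel. A closed orientable surface of genus $m$ contains at most $3m$ such curves. Hence $6g\le 3h$.
\end{proof}

\section{Tame functions} \label{tame}

We now show that a single perturbation makes every function in a two-parameter family tame. By a {\em critical zero} of a function we mean a critical point at which the function vanishes.

\begin{lemma} \label{miss}
Let $\varphi:\Sigma\to\RR$ be a smooth function with at most three critical zeros, none of which has Hessian equal to the zero matrix. Then some essential curve misses $Z=\varphi^{-1}(0)$.
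\end{lemma}

\begin{proof}
Center coordinates $(x,y)$ at a critical zero so that $\varphi_{yy}\ne0$ there, say $\varphi_{yy}>0$. Consider a rectangle $[-\delta,\delta]\times[-\eta,\eta]$, with $\eta$ small and $\delta$ much smaller. Since $\varphi$ is strictly convex in $y$, it is positive on the horizontal sides and has at most two zeros on each vertical side. By Sard's theorem we can choose $\delta$ so that these sides are transverse to $Z$. Take disjoint rectangles of this kind around all the critical zeros.

The union of $Z$ and the rectangles consists of at most three disks, some arcs with at most four ends on each disk, and some separate circles. Let $N$ be a regular neighborhood of this union. Each component of $N$ has Euler characteristic at least $-3$. A component other than a disk contains one of the arcs or circles, so $\varphi$ takes both signs on its boundary. As $\partial N$ misses $Z$, such a component has at least two boundary curves. It follows that every component of $N$ has genus at most one.

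If some curve of $\partial N$ is essential in $\Sigma$, we are done. Otherwise a component of $\Sigma\setminus\partial N$ has genus $g\ge2$. That component contains an essential curve and lies outside $N$.
\end{proof}

\begin{lemma} \label{perturb}
Let $u_p:M\to\RR$ be a smooth family of functions, with $p$ ranging over a rectangle in $\RR^2$. There are arbitrarily $C^1$-small smooth functions $\psi$ such that $u_p+\psi$ is tame for every $p$.
\end{lemma}

\begin{proof}
Embed $M$ in a Euclidean space and let $P$ be the vector space of polynomials of degree at most $7$. An element of $P$ can be given any $2$-jet at one point. It can also be given any $1$-jets at four distinct points $z_1,\dots,z_4$, by adding up affine multiples of the polynomials $\prod_{j\ne i}|z-z_j|^2$. For $\psi\in P$ consider three events.
\begin{enumerate}
\item The restriction of some $u_p+\psi$ to some level has four critical zeros. This is $12$ equations in $11$ variables: two for $p$, one for the level and eight for four distinct points of $\Sigma$.
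\item Such a restriction has a critical zero with zero Hessian. This is $6$ equations in $5$ variables: two for $p$, one for the level and two for the point.
\item Some $u_p+\psi$ vanishes at all three marked points of a spine. This is $3$ equations in the $2$ variables $p$.
\end{enumerate}
In each case, once the variables are fixed, the equations are independent affine conditions on $\psi$. So the solutions, consisting of $\psi$ together with the variables, form a manifold of dimension $\dim P-1$. Its projection to $P$ has measure zero. Thus almost every $\psi\in P$ avoids all three events, and then every $u_p+\psi$ is tame by Lemma~\ref{miss}.
\end{proof}

\section{Sweepouts} \label{sweepouts}

\noindent
{\bf Definition.} A function on $M$ is {\em rising} if one of its negative levels lies below one of its positive levels. It is {\em falling} if one of its positive levels lies below one of its negative levels.

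\medskip
Both conditions are open in the uniform topology. A function with levels of both signs satisfies at least one of them, since the two levels can be chosen distinct.

\begin{lemma} \label{nofamily}
Let $\{v_r,\ 0\le r\le1\}$ be a smooth family of functions on $M$, and let $\sigma>0$. Suppose that for all $r\in[0,1]$ and $s\in[-\sigma,\sigma]$:
\begin{enumerate}
\item $s$ is a regular value of $v_r$, and $v_r^{-1}(s)$ is connected of genus less than $2g$;
\item $v_r-s$ is tame;
\item $v_r+\sigma$ has a positive level and $v_r-\sigma$ has a negative level.
\end{enumerate}
If $v_0$ is rising, then $v_1$ is not falling.
\end{lemma}

\begin{proof}
No function $v_r-s$ is both rising and falling. For suppose it has negative levels at $a,a'$ and positive levels at $b,b'$, with $a<b$ and $b'<a'$. Moving $b$ slightly, we can assume $b\ne a'$. Then $a<b<a'$ or $b'<a'<b$, and either contradicts Lemma~\ref{alternate}.

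Fix $r$. The values of $s$ for which $v_r-s$ has a positive level form an open initial segment of $[-\sigma,\sigma]$. Those for which it has a negative level form an open final segment. The two segments are nonempty by (3), and they cover $[-\sigma,\sigma]$ by Lemma~\ref{signed}. So they overlap in a nonempty interval. This interval is the disjoint union of the open set where $v_r-s$ is rising and the open set where it is falling, so exactly one of these two sets is nonempty.

Consequently $[0,1]$ is the disjoint union of
$$
\{r: v_r-s \mbox{ is rising for some } s\}\quad\mbox{and}\quad\{r: v_r-s\mbox{ is falling for some } s\}.
$$
Both sets are open and the first contains $0$, so the second is empty.
\end{proof}

\section{Reversing Heegaard splittings} \label{mainproof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By the Remark in Section~\ref{outline}, $E$ and $-E$ are equivalent after $g$ stabilizations. Suppose that they are equivalent after $k<g$.

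Stabilize $E$ $k$ times inside $\Sigma\times(-\frac12,\frac12)$. This gives a splitting $(V,W)$ of genus less than $2g$, with $\Sigma_{-1/2}\subset\operatorname{int}V$ and $\Sigma_{1/2}\subset\operatorname{int}W$. By assumption there is an isotopy $\{I_r,\ 0\le r\le1\}$ of $M$, starting at the identity, with $I_1(V)=W$. Let $w$ be a sweepout function for $(V,W)$ and put $w_r=w\circ I_r^{-1}$. Then $w_0$ is negative inside $V$ and positive inside $W$, so it is rising. For $w_1$ these signs are exchanged, so it is falling.

For each $r$ the set $w_r^{-1}(-1)$ is a graph. By Sard's theorem some level meets this graph in finitely many points, which lie inside a single disk. That level is positive for $w_r+\sigma$ whenever $\sigma<1$ is close enough to $1$. In the same way $w_r-\sigma$ has a negative level. These conditions persist for nearby $r$ and for larger $\sigma$, so by compactness one $\sigma\in(0,1)$ serves for all $r$. Thus the family $w_r$ satisfies (1) and (3) of Lemma~\ref{nofamily}.

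If $\psi$ is sufficiently $C^1$-small, then by compactness the family $v_r=w_r+\psi$ also satisfies (1) and (3), with $v_0$ rising and $v_1$ falling. Applying Lemma~\ref{perturb} to the two-parameter family $w_r-s$, we can choose such a $\psi$ for which (2) holds as well. This contradicts Lemma~\ref{nofamily}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bachman} D. Bachman, {\em Heegaard splittings of sufficiently complicated 3-manifolds I: Stabilization}, arXiv:0903.1695.

\bibitem{BS} D. Bachman and S. Schleimer, {\em Surface bundles versus Heegaard splittings}, Comm. Anal. Geom. 13 (2005), 903--928.

\bibitem{Hartshorn} K. Hartshorn, {\em Heegaard splittings of Haken manifolds have bounded distance}, Pacific J. Math. 204 (2002), 61--75.

\bibitem{HTT} J. Hass, A. Thompson and W. Thurston, {\em Stabilization of Heegaard splittings}, Geom. Topol. 13 (2009), 2029--2050.

\bibitem{Hempel} J. Hempel, {\em 3-manifolds as viewed from the curve complex}, Topology 40 (2001), 631--657.

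\bibitem{J1} J. Johnson, {\em Flipping and stabilizing Heegaard splittings}, arXiv:0805.4422.

\bibitem{J2} J. Johnson, {\em Bounding the stable genera of Heegaard splittings from below}, J. Topol. 3 (2010), 668--690.

\bibitem{KS} T. Kobayashi and O. Saeki, {\em The Rubinstein--Scharlemann graphic of a 3-manifold as the discriminant set of a stable map}, Pacific J. Math. 195 (2000), 101--156.

\bibitem{NS} H. Namazi and J. Souto, {\em Heegaard splittings and pseudo-Anosov maps}, Geom. Funct. Anal. 19 (2009), 1195--1228.

\bibitem{Reidemeister} K. Reidemeister, {\em Zur dreidimensionalen Topologie}, Abh. Math. Sem. Univ. Hamburg 9 (1933), 189--194.

\bibitem{RS} H. Rubinstein and M. Scharlemann, {\em Comparing Heegaard splittings of non-Haken 3-manifolds}, Topology 35 (1996), 1005--1026.

\bibitem{ST} M. Scharlemann and M. Tomova, {\em Alternate Heegaard genus bounds distance}, Geom. Topol. 10 (2006), 593--617.

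\bibitem{Singer} J. Singer, {\em Three-dimensional manifolds and their Heegaard diagrams}, Trans. Amer. Math. Soc. 35 (1933), 88--111.

\bibitem{Takao} K. Takao, {\em A refinement of Johnson's bounding for the stable genera of Heegaard splittings}, Osaka J. Math. 48 (2011), 251--268.

\end{thebibliography}

\end{document}
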